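\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}
\newcommand{\tl}[1]{\tilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}

\title[AC Shrinkers as Singularity Models: A Short Proof]{A Short Proof that Asymptotically Conical Shrinkers Model Singularities of Closed Ricci Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stolarski proved that every non-flat, asymptotically conical, gradient shrinking Ricci soliton models a singularity of some Ricci flow on a closed manifold.
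We give a short proof of this theorem, with convergence at any prescribed polynomial rate.
It consists of one linear estimate and the contraction mapping principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Ricci flow deforms a Riemannian metric according to the equation
$$\partial_t g = -2Rc.$$
Its simplest singular solutions come from gradient shrinking Ricci solitons, or \emph{shrinkers}.
A complete shrinker $(M,\ol g,f)$ generates a flow $(1-t)\phi_t^*\ol g$ that moves only by scaling and diffeomorphisms.
By \cite{EMT11}, rescalings of a type I flow at a singular point subconverge to such a flow.

In the opposite direction, one may ask which noncompact shrinkers actually occur in this way on \emph{closed} manifolds.
Stolarski \cite[Theorem 1.1]{Sto22} showed that the asymptotically conical ones all do.
The purpose of this article is to give a short proof of his theorem.

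\begin{thm}\label{Main}
Let $(M^n,\ol g,f)$ be a complete, connected, non-flat, asymptotically conical shrinker.
There are a closed manifold $\cl M$, a Ricci flow $\{G(t)\}_{t\in[t_0,1)}$ on $\cl M$, an open set $U\subset\cl M$ with $\ol U\neq\cl M$, and a smooth family of maps $\Phi_t:U\to M$, $t\in[t_0,1)$, with the following properties:
\begin{enumerate}
\item\label{M1} each $\Phi_t$ is a diffeomorphism onto its image;
\item\label{M2} each compact subset of $M$ lies in $\Phi_t(U)$ for all $t$ close enough to $1$;
\item\label{M3} $\frac1{1-t}(\Phi_t^{-1})^*G(t)\to\ol g$ in $C^\infty_{loc}(M)$ as $t\nearrow1$;
\item\label{M4} the curvature of $G$ is bounded on $(\cl M\setminus U)\times[t_0,1)$;
\item\label{M5} $G$ has a type I singularity at $t=1$, that is,
$$0<\limsup_{t\nearrow1}\,(1-t)\max_{\cl M}|Rm_{G(t)}|<\infty;$$
\item\label{M6} given $t_j\nearrow1$ and $p_\infty\in M$, the pointed flows
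$$\Big(\cl M,\ G_j(s)\doteqdot\tfrac1{1-t_j}G\big(t_j+s(1-t_j)\big),\ \Phi_{t_j}^{-1}(p_\infty)\Big)$$
have the pointed Cheeger--Gromov limit $(M,(1-s)\phi_s^*\ol g,p_\infty)$, $s\in(-\infty,1)$.
\end{enumerate}
Moreover, for any given $k\ge1$ one can arrange that, for all $m\ge0$ and $t\in[t_0,1)$,
\begin{equation}\label{Rate}
\Big|\ol\nabla^m\Big(\tfrac1{1-t}(\Phi_t^{-1})^*G(t)-\ol g\Big)\Big|_{\ol g}\le C_m(1-t)^k(1+f)^{k-\frac m2}\qquad\text{on }\Phi_t(U).
\end{equation}
\end{thm}

The manifold $\cl M$ can be any closed $n$-manifold that contains a copy of a large enough sublevel set of $f$.
Connectedness and non-flatness are also standing assumptions in \cite[Assumption 3.1]{Sto22}.
We use non-flatness only for the lower bound in \eqref{M5}.

The proof in \cite{Sto22} runs the Ricci flow from a finite-dimensional family of initial metrics and selects one of them by a Wa{\.z}ewski box argument.
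To control the whole family up to its exit time, it uses pseudolocality, a harmonic map heat flow between noncompact manifolds, growth estimates for eigentensors, and barriers for the nonlinear equation at two scales.
The box method has since been adapted to mean curvature flow in \cite{LZ24,CLSZ26} and to a noncompact Ricci flow in \cite{Hug25}.
For linearly stable asymptotically conical shrinkers, \cite{KO26} streamlines it and proves the stronger statement that the singularity forms from an open set of initial metrics.

The proof below uses neither a box argument nor any of the four tools just listed.
We perturb one explicit approximate flow on $\cl M$, on the whole time interval at once.
The main observation is that the equation has to hold only near the singular time.
The finitely many linear obstructions to decay can therefore be cancelled by changing the source term at earlier times, and a density argument shows that this is always possible (Theorem \ref{Inverse}).

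Several ingredients are borrowed.
From \cite[Sections 2 and 6]{Sto22} we take the idea of combining the spectrum of $\Delta_f+2Rm$ on a compact part of the soliton with a barrier outside it.
Our barrier is a variant of the one in \cite[Section 6.2]{Sto22}, but no result of that paper is assumed.
Integrating the slow modes from infinity is the classical Lyapunov--Perron method; see \cite{CHS84} for an elliptic version near cones and \cite{GKS26} for a recent use in parabolic blowup.
Approximate Ricci flows were corrected by fixed point arguments in weighted H{\"o}lder spaces in \cite{BK17,DO24}.
Representing a finite-dimensional cokernel by conveniently supported terms is a familiar device in gluing constructions.

The paper is organized as follows.
Section \ref{Sect Prelim} collects the facts about shrinkers that we need, and Section \ref{Sect Strategy} describes the argument.
Section \ref{Sect Setup} builds the approximate flow and the function spaces, and Section \ref{Sect Ests} gives some elementary estimates.
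Section \ref{Sect Linear} solves the linearized equation, and Section \ref{Sect Proof} proves Theorem \ref{Main}.
Appendix \ref{App PDE} states the textbook parabolic theory that we use, and Appendix \ref{App Const} lists the order in which the constants are chosen.

\section{Preliminaries on Shrinkers}\label{Sect Prelim}

\begin{definition}
A \emph{shrinker} is a Riemannian manifold $(M^n,\ol g)$ with a smooth function $f$ such that
\begin{equation}\label{Soliton}
\ol{Rc}+\ol\nabla^2f=\tfrac12\ol g\qquad\text{and}\qquad\ol R+|\ol\nabla f|^2=f.
\end{equation}
It is \emph{asymptotically conical} if its ends can be identified with $(r_0,\infty)\times\Sigma$, for a closed and possibly disconnected $(\Sigma,g_\Sigma)$, so that the pullback of $\lambda^{-2}\ol g$ under $(r,\sigma)\mapsto(\lambda r,\sigma)$ converges in $C^2_{loc}$ to $dr^2+r^2g_\Sigma$ as $\lambda\to\infty$.
\end{definition}

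The second equation in \eqref{Soliton} only normalizes the additive constant in $f$.
From now on $(M,\ol g,f)$ and $k\ge1$ are fixed as in Theorem \ref{Main}, and overlines refer to $\ol g$.
Let $d$ be the distance from a fixed point of $M$.
We quote three facts:
\begin{itemize}
\item $\ol R\ge0$ \cite[Corollary 2.5]{Chen09};
\item $\frac14(d-C)^2\le f\le\frac14(d+C)^2$ for large $d$, and $\operatorname{Vol}\{d<r\}\le Cr^n$ for large $r$ \cite[Theorems 1.1 and 1.2]{CZ10};
\item $|\ol{Rm}|\le C(1+d)^{-2}$, by the $C^2$ convergence to a cone \cite[Lemma A.1]{KW15}.
\end{itemize}
Hence $f$ is proper, and
\begin{equation}\label{Basic}
|\ol\nabla f|^2\le f,\qquad|\ol{Rm}|\le\frac C{1+f},\qquad\int_M(1+f)^qe^{-f}\,dV_{\ol g}<\infty\quad\text{for all }q.
\end{equation}

\subsection{The Scale Function}

The field $\ol\nabla f$ grows at most linearly, so it is complete.
For $t<1$, let $\phi_t$ be its flow for time
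$$\tau\doteqdot-\ln(1-t).$$
Then $g(t)\doteqdot(1-t)\phi_t^*\ol g$ is a Ricci flow. Define
$$\rho\doteqdot(1-t)(1+f\circ\phi_t)\qquad\text{and}\qquad\Gamma\doteqdot1+\sup_M\ol R.$$
One may think of $\rho$ as the squared parabolic distance to the singularity.

\begin{lem}\label{Scale}
With respect to $g(t)$, on $M\times(-\infty,1)$,
$$-\Gamma\le\partial_t\rho\le-1,\qquad|\nabla\rho|^2\le\rho,\qquad|\Delta\rho|\le C,\qquad|\nabla^mRm|\le C_m\rho^{-1-\frac m2}.$$
Moreover, $\rho>1$ on $\{f>\Gamma\}\times[0,1)$, and both $g$ and $\rho$ extend smoothly to $\{f>\Gamma\}\times[0,1]$, with $g(1)$ a Riemannian metric.
\end{lem}

\begin{proof}
By \eqref{Soliton},
$$\partial_t\rho=-1-\ol R\circ\phi_t,\qquad|\nabla\rho|^2=(1-t)|\ol\nabla f|^2\circ\phi_t,\qquad\Delta\rho=\tfrac n2-\ol R\circ\phi_t.$$
With \eqref{Basic}, this gives the first three estimates, and \eqref{Basic} also gives $|Rm|\le C/\rho$.

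Fix $(x,t)$ and let $r^2=\rho(x,t)$.
The function $\sqrt\rho$ is $\frac12$-Lipschitz in space and decreasing in time.
Thus $\rho\ge r^2/4$ and $|Rm|\le Cr^{-2}$ on $B_{g(t)}(x,r)\times[t-r^2,t]$.
Under such a bound, Shi's local estimates \cite{Shi89} give $|\nabla^mRm|(x,t)\le C_mr^{-2-m}$.

Finally, $\rho(\cdot,t)\ge\rho(\cdot,0)-\Gamma=1+f-\Gamma$ for $t\in[0,1)$.
So $\rho>1$ on $\{f>\Gamma\}\times[0,1)$, and every $\nabla^mRm$ is bounded there.
Integrating $\partial_tg=-2Rc$ and $\partial_t\rho=-1-(1-t)R$ gives the extensions.
\end{proof}

\subsection{The Weighted Lichnerowicz Laplacian}

For a symmetric $2$-tensor $u$, write $Rm[u]_{ij}=R_{iajb}u^{ab}$, with the sign convention $Rm[g]=Rc$. Let
$$\ol\Delta_f\doteqdot\ol\Delta-\ol\nabla_{\ol\nabla f}\qquad\text{and}\qquad L\doteqdot\ol\Delta_f+2\ol{Rm}.$$
Let $L^2_f$ be the space of symmetric $2$-tensors that are square integrable for $e^{-f}dV_{\ol g}$.
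The following lemma is well known.

\begin{lem}\label{Spectrum}
$L^2_f$ has an orthonormal basis of smooth tensors $e_j$ with $Le_j=\lambda_je_j$, where $\lambda_1\ge\lambda_2\ge\dots$ and $\lambda_j\to-\infty$.
\end{lem}

\begin{proof}
By \eqref{Soliton}, $\ol\Delta_ff=\frac n2-f$. For smooth, compactly supported $u$, it follows that
$$\int\big(f-\tfrac n2\big)|u|^2e^{-f}=\int\langle\ol\nabla f,\ol\nabla|u|^2\rangle e^{-f}\le\int\big(\tfrac12f|u|^2+2|\ol\nabla u|^2\big)e^{-f}.$$
Hence $\int f|u|^2e^{-f}\le\int(n|u|^2+4|\ol\nabla u|^2)e^{-f}$.
Let $H^1_f$ be the completion of such $u$ in the norm defined by the right side.
Since $f$ is proper, this inequality and Rellich's theorem show that $H^1_f$ embeds compactly in $L^2_f$.
As $\ol{Rm}$ is bounded, the quadratic form of $-L$ is closed and bounded below on $H^1_f$.
The spectral theorem and elliptic regularity now give the basis.
\end{proof}

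\section{Strategy of the Proof}\label{Sect Strategy}

The soliton flow $g(t)$ stays smooth up to $t=1$ outside a compact set.
We can therefore close it up to a family of metrics $\hat G(t)$ on $\cl M$ which solves the Ricci flow up to a smooth error $\cl E$.
This error vanishes near the singularity, and it vanishes everywhere at $t=1$.
The Ricci--DeTurck equation for $\hat G+h$ takes the form
$$\cl Ph=\cl E+\cl Q(h),$$
where $\cl P$ is linear and parabolic and $\cl Q$ is quadratic.
We look for $h$ of size $\rho^k$.
Then $\cl Q(h)$ has size $\rho^{2k-1}\le C\rho^k$, so we need to solve $\cl Ph=w$ with $h$ and $w$ both of size $\rho^k$.

The solution of $\cl Ph=w$ with zero initial data has this size if finitely many linear functionals of $w$ vanish, one for each eigenvalue $\lambda_j>-k$.
Any values that these functionals take are also taken on a source that vanishes near $t=1$.
Subtracting that source gives a bounded right inverse of $\cl P$ on a final time interval.
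Finally, $\cl E$ becomes small when it is cut off to times near $1$, and so the contraction mapping principle applies.

\section{Setup}\label{Sect Setup}

\subsection{The Manifold}

Let $Z=\{f\le\Gamma\}$ and $\Omega_i=\{f<\Gamma+i\}$ for $i=1,\dots,4$.
Let $\cl M$ be any closed $n$-manifold containing $\Omega_4$ as an open subset.
One example is the double of $\{f\le\Gamma'\}$ for a regular value $\Gamma'>\Gamma+4$.
Put $\cl N=\cl M\setminus Z$.
Fix smooth functions $\chi,\eta:\cl M\to[0,1]$ with
$$\chi=1\text{ on }\Omega_1,\quad\operatorname{supp}\chi\subset\Omega_2,\qquad\eta=1\text{ on }\Omega_2,\quad\operatorname{supp}\eta\subset\Omega_3.$$

\subsection{The Approximate Flow}

Choose a metric $g_1$ on $\cl N$ that equals $g(1)$ on $\cl N\cap\Omega_3$.
Regarding $Rc_{g_1}$ as an endomorphism, define metrics on $\cl M$ by
$$\hat G(t)\doteqdot\eta\,g(t)+(1-\eta)\,g_1\big(e^{2(1-t)Rc_{g_1}}\,\cdot\,,\cdot\big),\qquad t\in[0,1).$$
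We transfer $\rho$ to $\cl M\times[0,1)$ as $\eta\rho+1-\eta$ and keep the name $\rho$.
On $\cl M$, unmarked norms, derivatives and curvatures refer to $\hat G(t)$.

On $\Omega_2$, the objects $\hat G$ and $\rho$ are those of the soliton.
On $\cl N$, which contains the compact set $\cl M\setminus\Omega_2$, they are smooth up to $t=1$.
Lemma \ref{Scale} therefore gives, on $\cl M\times[0,1)$,
\begin{equation}\label{Geometry}
\begin{gathered}
1-t\le\rho\le C,\qquad|\partial_t\rho|+|\Delta\rho|+\rho^{-1}|\nabla\rho|^2\le C,\\
|\nabla^mRm|+|\nabla^m\partial_t\hat G|\le C_m\rho^{-1-\frac m2}.
\end{gathered}
\end{equation}
Also $\rho\ge1$ on $\cl N$.
So for $t\in[0,1)$ the set $\{\rho(\cdot,t)<1\}$ lies in $Z$, and it is the same whether computed in $M$ or in $\cl M$.

Define the error
$$\cl E\doteqdot-\partial_t\hat G-2Rc_{\hat G}.$$
It vanishes on $\Omega_2\times[0,1)$ and is smooth on $\cl N\times[0,1]$.
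It also vanishes at $t=1$, because $\hat G(1)=g_1$ and $\partial_t\hat G(1)=-2Rc_{g_1}$ on $\cl N$.
Thus
\begin{equation}\label{Error}
\cl E=(1-t)\cl E',\quad\text{with $\cl E'$ smooth on $\cl M\times[0,1]$ and zero on $\Omega_2\times[0,1]$.}
\end{equation}

\subsection{The Ricci--DeTurck Equation}

For a metric $\tl G=\hat G+h$, the DeTurck vector field relative to $\hat G$ is
$$W^l=\tl G^{ij}\tl G^{lp}\big(\nabla_ih_{jp}-\tfrac12\nabla_ph_{ij}\big).$$
By \cite[Lemma 2.1]{Shi89},
\begin{align*}
(-2Rc_{\tl G}+\cl L_W\tl G)_{ij}={}&\tl G^{ab}\nabla_a\nabla_bh_{ij}-\tl G^{ab}\hat G^{pq}\big(\tl G_{ip}R_{jaqb}+\tl G_{jp}R_{iaqb}\big)\\
&+(\tl G^{-1}*\tl G^{-1}*\nabla h*\nabla h)_{ij}.
\end{align*}
Expanded in $h$, the right side equals $-2Rc_{\hat G}+\Delta_Lh+\cl Q(h)$, where
\begin{align}
\Delta_Lh&=\Delta h+2Rm[h]-Rc\circ h-h\circ Rc,\notag\\
\cl Q(h)&=\tl G^{-1}*h*\nabla^2h+\tl G^{-1}*\tl G^{-1}*\nabla h*\nabla h+\tl G^{-1}*Rm*h*h.\label{Q}
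\end{align}
Set $\cl P\doteqdot\partial_t-\Delta_L$.
Then the Ricci--DeTurck equation $\partial_t\tl G=-2Rc_{\tl G}+\cl L_W\tl G$ is equivalent to
\begin{equation}\label{RDT}
\cl Ph=\cl E+\cl Q(h).
\end{equation}

\subsection{The Function Spaces}

We measure tensors at the scale $\sqrt\rho$.
Let $D_R=B_R(0)\times(-R^2,0]\subset\R^n\times\R$, and let $\gamma>0$ be small.
For $z=(x,t)\in\cl M\times[\frac12,1)$, put $r=\gamma\sqrt{\rho(z)}$.
Identify $(T_x\cl M,\hat G(t))$ isometrically with $\R^n$, and let $\kappa_z(y)=\exp^{\hat G(t)}_x(ry)$.
We call $(y,s)\mapsto(\kappa_z(y),t+r^2s)$ the \emph{chart at $z$}.
A time-dependent symmetric $2$-tensor $T$ is represented in this chart by
$$T^z(s)\doteqdot r^{-2}\kappa_z^*\,T(t+r^2s).$$

By \eqref{Geometry}, we can fix $\gamma$ so that the following hold uniformly in $z$:
\begin{itemize}
\item $t-4r^2>0$, and $\frac12\rho(z)\le\rho\le2\rho(z)$ on the image of $D_2$;
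\item on $D_2$, the metric $\hat G^z$ is comparable to the Euclidean metric, and $\hat G^z$ and $\partial_s\hat G^z$ are bounded together with their spatial derivatives of each order.
\end{itemize}
The first item follows from the bounds on $\nabla\rho$ and $\partial_t\rho$.
At $s=0$, the second is the usual estimate for a metric in normal coordinates in terms of its curvature.
It extends to other $s$ by integrating the bounds on $\nabla^m\partial_t\hat G$ (see \cite{Ham95} for both steps).
We need $\kappa_z$ only to be a local diffeomorphism, so the injectivity radius plays no role.

\begin{definition}
Fix $\alpha\in(0,1)$, and use the parabolic H{\"o}lder norms of Appendix \ref{App PDE}.
Let $X$ and $Y$ be the Banach spaces of symmetric $2$-tensors on $\cl M$, depending on $t\in[0,1)$ and vanishing for $t\le\frac12$, with the norms
$$\|h\|_X\doteqdot\sup_z\rho(z)^{-k}\|h^z\|_{C^{2,\alpha}(D_1)},\qquad\|w\|_Y\doteqdot\sup_z\rho(z)^{-k}\|w^z\|_{C^{0,\alpha}(D_1)}.$$
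\end{definition}

In particular,
\begin{equation}\label{Pointwise}
|w|\le C\rho^k\|w\|_Y\qquad\text{and}\qquad|\nabla^mh|\le C\rho^{k-\frac m2}\|h\|_X\quad(m\le2).
\end{equation}
Using $D_2$ in place of $D_1$ gives equivalent norms.
Indeed, two nearby points of $D_2$ can be compared in the chart at the image of the later one.
The two charts have comparable scales.
Their spatial transition map is a local homothety between uniformly controlled metrics, so its derivatives are uniformly bounded.

From now on, $C$ denotes a constant that depends only on $(M,\ol g,f)$, $k$, and the choices made in this section.

\section{Preliminary Estimates}\label{Sect Ests}

\subsection{The Error Terms}

Fix a smooth $\zeta:\R\to[0,1]$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$.
For $0<\delta<\frac14$, let $\zeta_\delta(t)=\zeta\big(\frac{1-t}\delta\big)$.

\begin{lem}\label{Errors}
For all $w\in Y$,
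\begin{equation}\label{Cutoff}
\|\zeta_\delta w\|_Y\le C\delta^{-\frac\alpha2}\|w\|_Y\qquad\text{and}\qquad\|\zeta_\delta\cl E\|_Y\le C\delta^{1-\frac\alpha2}.
\end{equation}
There is $\epsilon_0>0$ such that, if $\|h\|_X,\|h'\|_X\le\epsilon\le\epsilon_0$, then $|h|\le\frac12$ and
\begin{equation}\label{Quadratic}
\|\cl Q(h)-\cl Q(h')\|_Y\le C\epsilon\|h-h'\|_X.
\end{equation}
\end{lem}

\begin{proof}
The function $\zeta_\delta$ is bounded by $1$ and has Lipschitz constant $C/\delta$.
The function $(1-t)\zeta_\delta$ is bounded by $2\delta$ and has Lipschitz constant $C$.
Their $C^{\alpha/2}([0,1])$ norms are thus at most $C\delta^{-\alpha/2}$ and $C\delta^{1-\alpha/2}$.
Since $r\le C$, the same bounds hold in every chart.
This gives \eqref{Cutoff}, because by \eqref{Error} only charts with $\rho(z)\ge\frac12$ meet the support of $\cl E$.

For small $\epsilon_0$, \eqref{Pointwise} gives $|h|,|h'|\le\frac12$.
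By scaling, $r^2\cl Q(h)^z$ is the expression \eqref{Q} formed from $\hat G^z$ and $h^z$.
As $C^{0,\alpha}(D_1)$ is a Banach algebra,
$$\|\cl Q(h)^z-\cl Q(h')^z\|_{C^{0,\alpha}(D_1)}\le Cr^{-2}\cdot\epsilon\rho(z)^k\cdot\rho(z)^k\|h-h'\|_X.$$
Now \eqref{Quadratic} follows from $\rho^{2k-1}\le C\rho^k$.
\end{proof}

\subsection{The Linear Initial Value Problem}

For $w\in Y$, let $h=\cl Hw$ be the solution of
$$\cl Ph=w\quad\text{on }\cl M\times[0,1),\qquad h(0)=0.$$
It exists and is unique by Theorem \ref{PDE}\eqref{Existence}, applied on compact time intervals.
If $w$ vanishes up to some time, then so does $h$.
In the chart at $z$, the tensor $h^z$ solves a uniformly parabolic system with uniformly controlled coefficients and source $r^2w^z$.
Hence Theorem \ref{PDE}\eqref{Interior} gives
\begin{equation}\label{Schauder}
\|h^z\|_{C^{2,\alpha}(D_1)}\le C\|h^z\|_{C^0(D_2)}+C\rho(z)^k\|w\|_Y.
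\end{equation}

Since $|Rm|+|\partial_t\hat G|\le C/\rho$, Kato's inequality gives a constant $C_0>0$ such that
\begin{equation}\label{Kato}
\Box|h|\le|w|\quad\text{wherever }h\ne0,\qquad\text{where }\Box\doteqdot\partial_t-\Delta-\frac{C_0}\rho.
\end{equation}

\begin{lem}[Comparison]\label{Comparison}
Let $h=\cl Hw$, and let $\cl O\subset\cl M\times[0,1)$ be relatively closed.
Let $b$ be smooth near $\cl O$, with $b\ge0$ and $\Box b\ge|w|$ on $\cl O$.
If $|h|\le b$ on the relative boundary of $\cl O$, then $|h|\le b$ on $\cl O$.
\end{lem}

\begin{proof}
Suppose not, and let $q=|h|-b$.
For some $t'<1$, the function $(1-t)^{C_0+1}q$ has a positive maximum on the compact set $\cl O\cap\{t\le t'\}$.
The maximum point lies in the relative interior of $\cl O$, and there $h\ne0$ and $t>\frac12$.
At that point $\Delta q\le0$ and $\partial_tq\ge\frac{C_0+1}{1-t}q$.
Since $\rho\ge1-t$, we get $\Box q>0$, which contradicts \eqref{Kato}.
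\end{proof}

\begin{cor}\label{Coarse}
For $w\in Y$, the solution $h=\cl Hw$ satisfies
$$|h|+\sqrt\rho\,|\nabla h|\le C(1-t)^{-C_0-1}\|w\|_Y.$$
\end{cor}

\begin{proof}
Apply Lemma \ref{Comparison} with $\cl O=\cl M\times[0,1)$ and $b=(1-t)^{-C_0-1}\sup|w|$.
The gradient bound then follows from \eqref{Schauder}.
\end{proof}

\section{Decay for the Linearized Equation}\label{Sect Linear}

\subsection{The Obstructions}

Let $w\in Y$ and $h=\cl Hw$.
The tensor $\chi h$ is supported in $\Omega_2$, where $\hat G=g$, so we may regard it as a tensor on $M$.
For $\tau=-\ln(1-t)\ge0$, define compactly supported tensors $u(\tau),v(\tau)$ on $M$ by
$$\chi h=(1-t)\phi_t^*u,\qquad\cl P(\chi h)=\phi_t^*v.$$
We measure $u$ and $v$ with $\ol g$, and extend them by zero to $\tau<0$.

\begin{lem}\label{Rescaled}
We have $\partial_\tau u=Lu+v$ and
\begin{equation}\label{Source}
|v|\le Ce^{-(k+1)\tau}(1+f)^{k+C_0+1}\|w\|_Y.
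\end{equation}
In particular, $\|v(\tau)\|_{L^2_f}\le Ce^{-(k+1)\tau}\|w\|_Y$.
\end{lem}

\begin{proof}
We compute
$$\partial_t(\chi h)=\phi_t^*\big(\partial_\tau u+\cl L_{\ol\nabla f}u-u\big)\qquad\text{and}\qquad\Delta_L(\chi h)=\phi_t^*\big(\ol\Delta_Lu\big).$$
By \eqref{Soliton}, $\cl L_{\ol\nabla f}u-u=\ol\nabla_{\ol\nabla f}u-\ol{Rc}\circ u-u\circ\ol{Rc}$.
Subtracting gives the equation for $u$.

Next, $\cl P(\chi h)=\chi w-2\nabla_{\nabla\chi}h-(\Delta\chi)h$.
We have $\rho\ge1-t$ everywhere, and $\rho\ge1$ on the support of $\nabla\chi$.
So \eqref{Pointwise} and Corollary \ref{Coarse} give
$$|\cl P(\chi h)|\le C\rho^k\Big(\frac\rho{1-t}\Big)^{C_0+1}\|w\|_Y.$$
This is \eqref{Source}, since $|v|\circ\phi_t=(1-t)|\cl P(\chi h)|$ and $\rho=(1-t)(1+f\circ\phi_t)$ on $\Omega_2$.
The last claim follows from \eqref{Basic}.
\end{proof}

Let $K$ be the number of eigenvalues in Lemma \ref{Spectrum} with $\lambda_j>-k$.
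Write $u_j=(u,e_j)_{L^2_f}$ and $v_j=(v,e_j)_{L^2_f}$, and define
$$\Lambda:Y\to\R^K,\qquad\Lambda w\doteqdot\Big(\int_0^\infty e^{-\lambda_j\sigma}v_j(\sigma)\,d\sigma\Big)_{j=1}^K.$$
By Lemma \ref{Rescaled}, the integrands are at most $Ce^{-\sigma}\|w\|_Y$ in absolute value.
So $\Lambda$ is a bounded linear map.
If $w=0$ for $t\le1-2\delta$, then $v(\sigma)=0$ for $e^{-\sigma}\ge2\delta$. Hence
\begin{equation}\label{Late}
|\Lambda w|\le C\delta\|w\|_Y\qquad\text{whenever $w=0$ for $t\le1-2\delta$.}
\end{equation}

\begin{prop}\label{Decay}
If $w\in Y$ and $\Lambda w=0$, then $\|\cl Hw\|_X\le C\|w\|_Y$.
\end{prop}

\begin{proof}
Assume $\|w\|_Y=1$. By \eqref{Schauder}, it suffices to show that $|h|\le C\rho^k$.

\emph{Step 1: decay in $L^2_f$.}
On bounded $\tau$-intervals, $u$ is supported in a fixed compact set.
Integration by parts therefore gives $u_j'=\lambda_ju_j+v_j$, with $u_j(0)=0$.
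Using $\Lambda w=0$, we obtain
$$u_j(\tau)=\begin{cases}\displaystyle\phantom{-}\int_0^\tau e^{\lambda_j(\tau-\sigma)}v_j(\sigma)\,d\sigma,&j>K,\\[10pt]\displaystyle-\int_\tau^\infty e^{\lambda_j(\tau-\sigma)}v_j(\sigma)\,d\sigma,&j\le K.\end{cases}$$
In both cases $e^{\lambda_j(\tau-\sigma)}\le e^{-k(\tau-\sigma)}$ on the interval of integration.
By Minkowski's inequality and Lemma \ref{Rescaled},
\begin{equation}\label{L2}
\|u(\tau)\|_{L^2_f}\le e^{-k\tau}\int_0^\infty e^{k\sigma}\|v(\sigma)\|_{L^2_f}\,d\sigma\le Ce^{-k\tau}.
\end{equation}

\emph{Step 2: a barrier.}
For $A\ge1$, let
$$\beta\doteqdot\rho-A(1-t)\qquad\text{and}\qquad\cl O\doteqdot\{\rho\ge2A(1-t)\}\subset\cl M\times[0,1).$$
On $\cl O$ we have $\frac12\rho\le\beta\le\rho$. There, by \eqref{Geometry},
\begin{align*}
\Box\beta^k&=k\beta^{k-1}(A+\partial_t\rho-\Delta\rho)-k(k-1)\beta^{k-2}|\nabla\rho|^2-C_0\rho^{-1}\beta^k\\
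&\ge(kA-C)\beta^{k-1}.
\end{align*}
Also $\rho^k\le C\beta^{k-1}$ on $\cl O$.
Both constants are independent of $A$, so we can fix $A$ such that $\Box\beta^k\ge\rho^k$ on $\cl O$.

\emph{Step 3: the inner region.}
We claim that $|h|\le C(1-t)^k$ at every point $(x,t)$ with $\rho\le2A(1-t)$.
If $2A(1-t)\ge1$, this follows from Corollary \ref{Coarse}.
Otherwise $\rho(x,t)<1$, so $x\in Z$.
In that case $|h|(x,t)=|u|(\phi_t(x),\tau)$, and $\phi_t(x)$ lies in the fixed compact set $\{f\le2A\}$.

By Lemma \ref{Rescaled},
$$(\partial_\tau-\ol\Delta_f)|u|^2\le C|u|^2+|v|^2.$$
Cover $\{f\le2A\}$ by finitely many small coordinate balls in $\{f<3A\}$, and apply Theorem \ref{PDE}\eqref{MeanValue} to $|u|^2$.
With \eqref{L2} and \eqref{Source}, this gives
$$\sup_{\{f\le2A\}}|u(\tau)|^2\le C\sup_{\sigma\in[\tau-1,\tau]}\Big(\|u(\sigma)\|_{L^2_f}^2+\sup_{\{f\le3A\}}|v(\sigma)|^2\Big)\le Ce^{-2k\tau}.$$
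The claim follows. Since $1-t\le\rho$, we have $|h|\le C\rho^k$ on $\{\rho\le2A(1-t)\}$.

\emph{Step 4: the outer region.}
Let $b=C_1\beta^k$ with $C_1$ a large constant.
Then $\Box b\ge|w|$ on $\cl O$ by Step 2, and $|h|\le b$ on the relative boundary of $\cl O$ by Step 3.
Lemma \ref{Comparison} gives $|h|\le C_1\rho^k$ on $\cl O$.
\end{proof}

\subsection{Removing the Obstructions}

\begin{thm}\label{Inverse}
There are $t_1<1$ and a bounded linear map $\cl S:Y\to X$ such that
$$\cl P\cl Sw=w\quad\text{on }\cl M\times[t_1,1)\qquad\text{for all }w\in Y.$$
\end{thm}

\begin{proof}
Let $Y_0\subset Y$ be the subspace of tensors that vanish for all $t$ close enough to $1$.
For $w\in Y$ we have $(1-\zeta_\delta)w\in Y_0$. By \eqref{Late} and \eqref{Cutoff},
$$\big|\Lambda w-\Lambda\big((1-\zeta_\delta)w\big)\big|=|\Lambda(\zeta_\delta w)|\le C\delta^{1-\frac\alpha2}\|w\|_Y\xrightarrow[\delta\to0]{}0.$$
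Thus $\Lambda(Y_0)$ is dense in $\Lambda(Y)$.
Both are linear subspaces of $\R^K$, so they are equal.

Choose a linear map $J:\Lambda(Y)\to Y_0$ with $\Lambda J=\mathrm{Id}$.
Its domain is finite-dimensional.
Hence $J$ is bounded, and there is a single $t_1<1$ such that every tensor in its image vanishes for $t\ge t_1$.
Define
$$\cl Sw\doteqdot\cl H(w-J\Lambda w).$$
Since $\Lambda(w-J\Lambda w)=0$, Proposition \ref{Decay} shows that $\cl S:Y\to X$ is bounded.
Finally, $\cl P\cl Sw=w-J\Lambda w$, which equals $w$ for $t\ge t_1$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Sect Proof}

\subsection{Solving the Ricci--DeTurck Equation}

\begin{prop}\label{Solution}
There are $h\in X$ with $|h|\le\frac12$, a time $t_2<1$, and $\theta\in(0,\frac16)$ such that $h$ is a smooth solution of \eqref{RDT} on $\cl M\times(t_2,1)$ and
\begin{equation}\label{Higher}
|\nabla^mh|\le C_m\rho^{k-\frac m2}\quad\text{on }\{\rho\le3\theta\}\qquad\text{for all }m\ge0.
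\end{equation}
\end{prop}

\begin{proof}
On the closed ball of radius $\epsilon\le\epsilon_0$ in $X$, consider the map
$$\cl F(h)\doteqdot\cl S\big(\zeta_\delta\cl E+\cl Q(h)\big).$$
By \eqref{Quadratic}, we can fix $\epsilon$ so that $\cl F$ is $\frac12$-Lipschitz.
By \eqref{Cutoff}, we can then fix $\delta$ so that $\|\cl F(0)\|_X\le\epsilon/2$.
So $\cl F$ is a contraction of the ball, and it has a fixed point $h$.
By Theorem \ref{Inverse}, $h$ solves \eqref{RDT} for $t>t_2\doteqdot\max\{t_1,1-\delta\}$.

Regard \eqref{RDT} as a linear system for $h$ with principal part $\tl G^{ab}\partial_a\partial_b$ and source $\cl E$.
Its coefficients are smooth functions of $h$, $\partial h$, and the background metric and its spatial derivatives.
If $h$ has $m$ spatial derivatives in $C^{2,\alpha}$, then the coefficients have $m+1$ spatial derivatives in $C^{0,\alpha}$.
Theorem \ref{PDE}\eqref{Interior} then gives $h$ one more derivative.
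By induction $h$ is smooth in space, and the equation makes it smooth in time.

Choose $\theta>0$ with $6\theta<1-t_2$, and suppose $\rho(z)\le3\theta$.
In the chart at $z$ we have $1-t\le\rho\le6\theta<1$, so $t>t_2$ and $\cl E=0$ there.
The linear system for $h^z$ is therefore homogeneous.
The same induction, on shrinking cylinders and with constants independent of $z$, gives
$$|\partial^mh^z|(0,0)\le C_m\|h^z\|_{C^0(D_1)}\le C_m\rho(z)^k.$$
Scaling back gives \eqref{Higher}.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $h$ be as in Proposition \ref{Solution}, let $\tl G=\hat G+h$, and let $W$ be its DeTurck field.
By \eqref{Pointwise}, $|W|\le C|\nabla h|\le C$.
So \eqref{Geometry} gives a constant $C_2$ with $|\partial_t\rho|+|d\rho(W)|\le C_2$.
Choose $t_0\in(t_2,1)$ with $C_2(1-t_0)<\theta$.
Define diffeomorphisms $\psi_t$ of the closed manifold $\cl M$ by
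$$\partial_t\psi_t=-W\circ\psi_t,\qquad\psi_{t_0}=\mathrm{Id}.$$
Then $G(t)\doteqdot\psi_t^*\tl G(t)$ is a Ricci flow on $\cl M\times[t_0,1)$.

Let $U\doteqdot\{\rho(\cdot,t_0)<2\theta\}$, so that $\ol U\subset Z\neq\cl M$.
Along each curve $t\mapsto(\psi_t(x),t)$, the function $\rho$ varies by less than $\theta$.
Hence
\begin{equation}\label{Drift}
\{\rho(\cdot,t)<\theta\}\subset\psi_t(U)\subset\{\rho(\cdot,t)<3\theta\}\subset Z\subset M.
\end{equation}
We may therefore define $\Phi_t\doteqdot\phi_t\circ\psi_t|_U$, and \eqref{M1} holds.
By \eqref{Drift}, $\Phi_t(U)$ contains $\{1+f<\theta/(1-t)\}$, which gives \eqref{M2}.
On $\Phi_t(U)$ we have
$$\tfrac1{1-t}(\Phi_t^{-1})^*G(t)-\ol g=\tfrac1{1-t}(\phi_t^{-1})^*h(t).$$
The $m$-th $\ol g$-covariant derivative of the right side has norm $(1-t)^{m/2}|\nabla^mh|\circ\phi_t^{-1}$.
So \eqref{Higher} gives \eqref{Rate}, and hence \eqref{M3}.

By \eqref{Geometry} and \eqref{Pointwise}, $|Rm_{\tl G}|_{\tl G}\le C/\rho$ on all of $\cl M$.
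Outside $\psi_t(U)$ we have $\rho\ge\theta$, which gives \eqref{M4}.
Everywhere we have $\rho\ge1-t$, which gives the upper bound in \eqref{M5}.
The lower bound follows from \eqref{M3}, because $\ol g$ is not flat.

It remains to prove \eqref{M6}.
For $s<1$, write $t=t_j+s(1-t_j)$.
Then $1-t=(1-s)(1-t_j)$ and $\phi_t=\phi_s\circ\phi_{t_j}$.
On any compact subset of $M\times(-\infty,1)$, for large $j$, we can define
$$\tl G_j(s)\doteqdot\tfrac1{1-t_j}(\phi_{t_j}^{-1})^*\tl G(t)=(1-s)\,\phi_s^*\Big[\tfrac1{1-t}(\Phi_t^{-1})^*G(t)\Big].$$
By \eqref{M3}, $\tl G_j(s)\to g(s)$.
Here and below, convergence is locally uniform on $M\times(-\infty,1)$, with all spatial derivatives.

The same rescaling takes the background $g(t)$ to $g(s)$.
So $W_j\doteqdot(1-t_j)(\phi_{t_j})_*W(t)$ is the DeTurck field of $\tl G_j(s)$ relative to $g(s)$, and hence $W_j\to0$.
The maps $\Theta_{j,s}\doteqdot\phi_{t_j}\circ\psi_t\circ\Phi_{t_j}^{-1}$ satisfy
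$$\partial_s\Theta_{j,s}=-W_j\circ\Theta_{j,s},\qquad\Theta_{j,0}=\mathrm{Id}.$$
They therefore converge to the identity, and
$$(\Phi_{t_j}^{-1})^*G_j(s)=\Theta_{j,s}^*\tl G_j(s)\longrightarrow g(s).$$
Both sides are Ricci flows, so the time derivatives converge as well.
By \eqref{M2}, the domains of the embeddings $\Phi_{t_j}^{-1}$ exhaust $M$. This proves \eqref{M6}.
\end{proof}

\appendix

\section{Standard Parabolic Estimates}\label{App PDE}

On $D_R$, let $C^{0,\alpha}$ be the H{\"o}lder space for the distance $|y-y'|+|s-s'|^{1/2}$.
The $C^{2,\alpha}$ norm of $u$ is the sum of the $C^{0,\alpha}$ norms of $u$, $\partial u$, $\partial^2u$ and $\partial_su$, where $\partial$ denotes spatial derivatives.
Consider operators
$$Pu=\partial_su-a^{ij}\partial_i\partial_ju-b^i\partial_iu-cu$$
on vector-valued functions.
Here the $a^{ij}$ are scalar with $(a^{ij})\ge\mu^{-1}I$, and $b^i$ and $c$ are matrix-valued.
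For the first two statements below, see \cite[Chapters IV and VII]{LSU68} and \cite[Chapter 8]{Kry96}.
For the third, see \cite[Chapter VII]{Lie96}.

\begin{thm}\label{PDE}\leavevmode
\begin{enumerate}
\item\label{Interior}
Suppose the coefficients and their spatial derivatives up to order $m\ge0$ have $C^{0,\alpha}(D_2)$ norm at most $\mu$.
Suppose $u\in C^{2,\alpha}(D_2)$ and $\partial^lPu\in C^{0,\alpha}(D_2)$ for $l\le m$.
Then $\partial^mu\in C^{2,\alpha}(D_1)$, and
$$\|\partial^mu\|_{C^{2,\alpha}(D_1)}\le C\Big(\|u\|_{C^0(D_2)}+\sum_{l\le m}\|\partial^lPu\|_{C^{0,\alpha}(D_2)}\Big).$$

\item\label{Existence}
Suppose $P$ acts on sections of a vector bundle over a closed manifold for $s\in[0,T]$, and locally has the above form with smooth coefficients.
For each $F\in C^{0,\alpha}$, there is a unique $u\in C^{2,\alpha}$ with $Pu=F$ and $u(0)=0$.

\item\label{MeanValue}
Suppose the coefficients are smooth and bounded by $\mu$.
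If $u\in C^{2,\alpha}(D_2)$ is scalar, $u\ge0$, and $Pu\le F$, then
$$\sup_{D_1}u\le C\big(\|u\|_{L^1(D_2)}+\|F\|_{L^\infty(D_2)}\big).$$
\end{enumerate}
The constants depend only on the dimensions, $\mu$, $\alpha$ and $m$.
\end{thm}

\section{Constants}\label{App Const}

Each item below depends only on the items before it.
\begin{itemize}
\item The shrinker and the rate $k$ are given. They determine $\Gamma$ and $K$.
\item $\cl M$, $\chi$, $\eta$, $\hat G$, the chart size $\gamma$, and $\alpha$ are fixed in Section \ref{Sect Setup}.
\item $\epsilon_0$ and $C_0$ are fixed in Section \ref{Sect Ests}.
\item $A$, and then $\cl S$ and $t_1$, are fixed in Section \ref{Sect Linear}.
\item $\epsilon$, $\delta$, $t_2$, $\theta$ and $t_0$ are chosen, in this order, in Section \ref{Sect Proof}.
\end{itemize}

\end{document}
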